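\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mH}{\mathbb H}
\newcommand{\mS}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bn}{\bar\nabla}
\newcommand{\lu}{\underline u}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Killing fields and the degenerate $\sigma_k$ equation]{Killing fields in space forms and the degenerate $\sigma_k$ equation on rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

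\begin{abstract}
We give a short proof of the theorem of Cao and Xiao that the degenerate $\s_k$ equation on a ring in $\R^n$ or $\mH^n$ has an admissible $C^{1,1}$ solution. The subsolution is given by one formula, and the derivative estimates come from applying one comparison inequality to derivatives along Killing fields. The proof needs fewer hypotheses: in $\mH^n$ the ring need be neither thin nor star-shaped, and $k$-convexity is weakened to $(k-1)$-convexity. We also give a short derivation of their formula for the Hessian of the regularized distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A degenerate Hessian equation is usually solved by approximating it with nondegenerate ones. This requires a strict subsolution, together with second derivative estimates that persist as the right hand side tends to zero. On a ring the subsolution needs some care, because the inner boundary curves away from the domain. In a curved space the estimates also need care, because covariant derivatives do not commute.

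The nondegenerate theory is due to Caffarelli, Nirenberg and Spruck \cite{CNS85}, and was extended to general domains and to manifolds by B.~Guan \cite{Guan94,Guan99,Guan14}. P.~Guan \cite{Guan02} solved the homogeneous complex Monge--Amp\`ere equation on rings. For the homogeneous $\s_k$ equation in $\R^n$, Ma and Zhang \cite{MZ22} treated rings with a convex hole, and Xiao \cite{Xiao22} treated the exterior of a star-shaped domain. Recently, Cao and Xiao \cite{CX26} computed the Hessian of a regularized distance in space forms, and used it to solve the equation on star-shaped rings in $\R^n$ and $\mH^n$. Our aim is to give a simpler proof of their results.

Let $\N^n(K)$ be $\mH^n$, $\R^n$ or $\mS^n$ according as $K=-1$, $0$ or $1$. In polar coordinates $(z,r)$, $z\in\mS^{n-1}$, its metric is $g=dr^2+\phi^2(r)dz^2$, with $\phi(r)=\sinh r$, $r$ or $\sin r$ respectively. The connections of $\N^n(K)$ and $\mS^{n-1}$ are $\bn$ and $\nabla'$, and we put
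\[
A[v]:=\bn^2v+Kvg .
\]
All domains are connected, bounded and smooth. For a domain $\Omega$ with outward unit normal $\nu$, the second fundamental form of $\p\Omega$ is $\II(e,e')=\langle\bn_e\nu,e'\rangle$. If $v$ is constant on $\p\Omega$, then $\bn v=v_\nu\nu$ there, and so
\begin{equation}\label{level}
\bn^2v=v_\nu\,\II\quad\text{on vectors tangent to }\p\Omega .
\end{equation}
We call $\Omega$ \textbf{\textit{star-shaped}} if $\Omega=\{r<\rho(z)\}$ for a smooth function $\rho>0$ on $\mS^{n-1}$, with $\rho<\pi$ if $K=1$.

The first result is the Hessian formula of \cite[Theorem 1.2]{CX26}.

\begin{theorem}\label{thm1}
Let $\Omega=\{r<\rho(z)\}\subset\N^n(K)$ be star-shaped, and let $\fb=\phi(r-\rho)/\phi(\rho)$. On bounded sets, and on the whole space if $K\ge0$, the function $\fb$ is Lipschitz and its ratio to the signed distance from $\p\Omega$ lies between two positive constants. Where $\phi(r)>0$ it is smooth, and in a suitable orthonormal frame ending with $\p_r$,
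\begin{equation}\label{hess-b}
\bn^2\fb=\frac{w}{\phi(r)}\begin{pmatrix}\Lambda a\Lambda&0\\0&0\end{pmatrix}-K\fb I_n,
\qquad w=\sqrt{1+\frac{|\nabla'\rho|^2}{\phi^2(\rho)}} .
\end{equation}
Here $\Lambda=\operatorname{diag}(w,1,\dots,1)$, and $a=(a_{ij})$ is the matrix of $\II$ at $(z,\rho(z))$ in an orthonormal frame, with $(a_{ij})_{i,j\ge2}$ diagonal.
\end{theorem}

In $\mH^n$ the restriction to bounded sets is necessary, since $\fb$ grows exponentially.

Let $\s_j$ be the $j$-th elementary symmetric function and $\Sigma_k=\{\s_1>0,\dots,\s_k>0\}$ the G{\aa}rding cone. We apply both to symmetric matrices and tensors through their eigenvalues, and write $F=\s_k^{1/k}$. A function $v$ is \textbf{\textit{admissible}} if $A[v]\in\bar\Sigma_k$, and \textbf{\textit{strictly admissible}} if $A[v]\in\Sigma_k$. A hypersurface is \textbf{\textit{$j$-convex}} if $\II\in\bar\Sigma_j$, and \textbf{\textit{strictly $j$-convex}} if $\II\in\Sigma_j$. On a \textbf{\textit{ring}} $\M=\Omega_0\setminus\bar\Omega_1$, where $\Omega_1\Subset\Omega_0$ are domains, we study
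\begin{equation}\label{main}
F(A[u])=0\ \text{ in }\M,\qquad
u=\frac{K+1}2\ \text{ on }\p\Omega_0,\qquad
u=\frac{K-1}2\ \text{ on }\p\Omega_1 .
\end{equation}
The main theorem is the following.

\begin{theorem}\label{thm2}
Let $2\le k\le n$ and $K\in\{0,-1\}$. Let $\M\subset\N^n(K)$ be a ring such that $\p\Omega_0$ is strictly $(k-1)$-convex and
\begin{itemize}
\item if $K=0$, then $\Omega_1$ is star-shaped and $\p\Omega_1$ is strictly $(k-1)$-convex;
\item if $K=-1$, then $\p\Omega_1$ is $(k-1)$-convex.
\end{itemize}
Then \eqref{main} has an admissible solution $u\in C^{1,1}(\bar\M)$, and $\|u\|_{C^{1,1}(\bar\M)}\le C(\M,k)$.
\end{theorem}

Admissibility and the equation hold almost everywhere, and also in the viscosity sense. Theorem \ref{thm2} contains \cite[Theorem 1.3]{CX26}. There both domains are star-shaped, and in $\mH^n$ both boundaries are strictly $k$-convex (strictly convex if $k=n$) and the radial width of the ring is less than $\tanh^{-1}(1/\sqrt{n-2})$.

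Three observations shorten the proof.
\begin{enumerate}
\item The operator $A$ commutes with isometries, so differentiating the equation along a Killing field produces no curvature terms. One comparison inequality, \eqref{comp} below, then bounds the gradient, the mixed derivatives on both boundaries, and the Hessian in the interior. It replaces three separate arguments in \cite{CX26}: a Bernstein estimate, an Ivochkina type barrier relying on inequalities from \cite{Guan14}, and a case analysis of third order terms.
\item The outer boundary needs a barrier only in a collar. In $\mH^n$ the inner boundary needs none, since $A[-1]=g$. We therefore need neither Theorem \ref{thm1}, nor formulas for $\s_j$ of the Hessian of functions of $\fb$, nor a gluing lemma. This is also why the hypotheses can be weakened.
\item The continuity method needs no uniform estimate near its starting point. This removes the local subsolution of \cite{CX26}.
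\end{enumerate}

The tools have well known sources. Infinitesimal rigid motions are used for boundary estimates in \cite{CNS85}, and the barrier $u-\lu$ comes from \cite{GS93,Guan94}. For $K=0$ our estimates, including the harmonic upper barrier, are essentially those of \cite[Section 3]{MZ22}; see also \cite{Xiao22}. The point here is that, once written with Killing fields, they hold without change in $\mH^n$. Second variations along a group of symmetries go back at least to Bedford and Taylor \cite{BT76}, and were recently used for complex Hessian equations in \cite{GMYZ26}. The function $(r/\rho)^m$ in Section \ref{sec-bar} is taken from \cite{Xiao22}, and the continuity path is that of \cite{Guan02,CX26}. We quote only the basic algebraic properties of $F$, linear elliptic theory, and the Evans--Krylov estimate. No existence theorem for Hessian equations is used.

Theorem \ref{thm1} is proved in Section \ref{sec-b}. Sections \ref{sec-kill}--\ref{sec-bar} prove Theorem \ref{thm2} and do not depend on Section \ref{sec-b}.

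\section{Hessian of the regularized distance}\label{sec-b}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $e_1,\dots,e_{n-1}$ be orthonormal at $z\in\mS^{n-1}$, and put $\tau_i=e_i/\phi(r)$. The subtraction formula for $\phi$ separates the variables:
\[
\fb=\phi(r)h(z)-\dot\phi(r),\qquad h:=\dot\phi(\rho)/\phi(\rho).
\]
Thus $\bn\fb=(\dot\phi h+K\phi)\p_r+\sum h_i\tau_i$, which gives the Lipschitz bounds. The function $\fb$ has the sign of $r-\rho$, and $\fb_\nu=w/\phi(\rho)>0$ on $\p\Omega$. Its ratio to the signed distance therefore extends to a positive continuous function on $\N^n(K)$. If $K=0$, this ratio tends uniformly to $1/\rho(z)$ as $r\to\infty$. The first assertion follows.

The Hessian of a function $v$ in the warped metric $g$ has components
\[
\bn^2v(\tau_i,\tau_j)=\frac{\nabla'_{ij}v}{\phi^2}+\frac{\dot\phi}{\phi}v_r\delta_{ij},\qquad
\bn^2v(\tau_i,\p_r)=\Big(\frac{v_i}{\phi}\Big)_r,\qquad
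\bn^2v(\p_r,\p_r)=v_{rr}.
\]
Since $\ddot\phi=-K\phi$ and $\dot\phi^2+K\phi^2=1$, we obtain
\[
A[\fb](\p_r,\cdot)=0,\qquad \phi(r)A[\fb](\tau_i,\tau_j)=\nabla'_{ij}h+h\delta_{ij}.
\]
The last expression is independent of $r$, so we may evaluate it on $\p\Omega$. Choose $e_1$ with $\nabla'\rho=\rho_1e_1$. Then $E_1=w^{-1}(\tau_1+\rho_1\p_r/\phi(\rho))$ and $E_i=\tau_i$, $i\ge2$, form an orthonormal frame of $\p\Omega$. Put $a_{ij}=\II(E_i,E_j)$, and rotate $e_2,\dots,e_{n-1}$ to make $(a_{ij})_{i,j\ge2}$ diagonal. As $\p_r$ lies in the kernel of $A[\fb]$, formula \eqref{level} gives, at $r=\rho$,
\[
\phi(\rho)A[\fb](\tau_i,\tau_j)=\phi(\rho)\Lambda_{ii}\Lambda_{jj}A[\fb](E_i,E_j)=w\Lambda_{ii}\Lambda_{jj}a_{ij}.
\]
This is \eqref{hess-b}.
\end{proof}

\section{Killing fields in space forms}\label{sec-kill}

From now on $K\in\{0,-1\}$. We recall the following facts from \cite{CNS85}. The symmetric matrices in $\Sigma_k$ form an open convex cone, which contains the positive definite matrices and on whose boundary $\s_k=0$. In particular $\Sigma_k+\bar\Sigma_k\subset\Sigma_k$. On this cone $F$ is concave, and its derivative $(F^{ij})$ is positive definite. Since $F$ is homogeneous of degree one, concavity says that
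\begin{equation}\label{concave}
F^{ij}(B)\tilde B_{ij}\ge F(\tilde B)\quad\text{for }B,\tilde B\in\Sigma_k,\quad\text{with equality if }\tilde B=B.
\end{equation}
Also, $\s_j(B)$ is the sum of the principal $j\times j$ minors of $B$. So if $B'$ is $B$ without its last row and column, then
\begin{equation}\label{expand}
\s_j(B)=B_{nn}\,\s_{j-1}(B')+\text{a polynomial in the entries other than }B_{nn},
\end{equation}
where $\s_0=1$.

Given a point $x$, a vector $\xi\in T_x\N^n$ and a skew-symmetric endomorphism $S$ of $T_x\N^n$, there is a Killing field $X=X_{x,\xi,S}$ with
\[
X(x)=\xi,\qquad \bn_eX=Se\quad\text{for }e\in T_x\N^n .
\]
In $\R^n$ it is $X(y)=\xi+S(y-x)$. In the hyperboloid model $\mH^n\subset\R^{n,1}$ it is $X(y)=\langle y,\xi\rangle x-\langle y,x\rangle\xi+Sy$, where $S$ is extended by $Sx=0$. These formulas show that $X$ and its derivatives are uniformly bounded on $\bar\M$ when $x\in\bar\M$ and $\xi,S$ are bounded. The same is true of the smooth function $q_x:=\dist(x,\cdot)^2$.

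\begin{lemma}\label{lem-kill}
Let $u\in C^4(\M)$ be strictly admissible. Put $\psi=F(A[u])$ and $\fL v=F^{ij}(A[u])A[v]_{ij}$. Then every Killing field $X$ satisfies
\[
\fL(Xu)=X\psi,\qquad \fL(XXu)\ge XX\psi .
\]
\end{lemma}

\begin{proof}
Fix $y\in\M$, and let $\Phi_t$ be the flow of $X$. Since $\Phi_t$ is an isometry, for small $t$ the function $u\circ\Phi_t$ is strictly admissible near $y$, and $F(A[u\circ\Phi_t])=\psi\circ\Phi_t$. By \eqref{concave}, the $C^2$ function
\[
t\longmapsto\fL(u\circ\Phi_t)(y)-\psi(\Phi_t(y))
\]
is nonnegative and vanishes at $t=0$. Hence its first derivative at $0$ is zero and its second derivative there is nonnegative.
\end{proof}

\section{Application to the Dirichlet problem}\label{sec-app}

Let $\M$ be as in Theorem \ref{thm2}. On $\p\Omega_i$ we write $\nu$ for the outward normal of $\Omega_i$, so $\nu$ points into $\M$ along $\p\Omega_1$. We need two barriers, which are constructed in Section \ref{sec-bar}.

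\begin{proposition}\label{prop-sub}
There is $\lu\in C^5(\bar\M)$, with the boundary values in \eqref{main}, such that $A[\lu]\in\Sigma_k$ on $\bar\M$. On $\p\Omega_1$ it satisfies $\lu_\nu>0$ if $K=0$, and $\lu_\nu=0$ if $K=-1$.
\end{proposition}

\begin{proposition}\label{prop-sup}
There is $\bar u\in C^\infty(\bar\M)$, with the boundary values in \eqref{main}, such that $\tr A[\bar u]=0$ in $\M$ and $\bar u_\nu>0$ on $\p\Omega_0$.
\end{proposition}

Put $f=F(A[\lu])$, a positive function in $C^3(\bar\M)$. For $0<s\le1$ consider
\begin{equation}\label{appr}
F(A[u])=sf\ \text{ in }\M,\qquad u=\lu\ \text{ on }\p\M .
\end{equation}

\begin{theorem}\label{thm-est}
Let $0<s\le s_0<1$, and let $u\in C^4(\bar\M)$ be a strictly admissible solution of \eqref{appr}. Then $\|u\|_{C^2(\bar\M)}\le C$, where $C$ depends only on $\M$, $k$ and $s_0$.
\end{theorem}

\begin{proof}
All constants below depend only on $\M$, $k$ and $s_0$. Let $\fL$ be as in Lemma \ref{lem-kill}, and put $\T=\sum F^{ii}$. Then $\T\ge F(g)\ge1$ by \eqref{concave}. The operator $\fL=F^{ij}\bn_{ij}+K\T$ obeys the maximum principle, because $K\le0$. By Lemma \ref{lem-kill}, the fields $X=X_{x,\xi,S}$ with $x\in\bar\M$ and bounded $\xi,S$ satisfy
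\begin{equation}\label{LX}
|\fL(Xu)|\le C\T,\qquad \fL(XXu)\ge-C\T .
\end{equation}

By compactness there is $\theta>0$ such that $A[\lu]-\theta g\in\Sigma_k$ and $F(A[\lu]-\theta g)\ge s_0f$ on $\bar\M$. Then \eqref{concave} gives
\begin{equation}\label{strict}
\fL\lu-\theta\T\ge s_0f\ge sf=\fL u .
\end{equation}
Consequently, for $W\in C^2(\bar\M)$ and constants $a,b\ge0$,
\begin{equation}\label{comp}
\left.\begin{aligned}\fL W&\ge-b\T&&\text{in }\M\\ W&\le a&&\text{on }\p\M\end{aligned}\right\}
\quad\Longrightarrow\quad W\le a+\frac b\theta(u-\lu)\ \text{ on }\bar\M .
\end{equation}
Indeed, $V=W-a-\frac b\theta(u-\lu)$ satisfies $\fL V\ge0$ in $\M$ and $V\le0$ on $\p\M$.

\medskip
\noindent\textit{$C^0$-estimates.} We have $\fL(\lu-u)>0$ by \eqref{strict}, and $\tr A[u-\bar u]=\s_1(A[u])>0$. The maximum principle gives $\lu\le u\le\bar u$. The three functions agree on $\p\M$, so
\begin{equation}\label{normal}
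0<\bar u_\nu\le u_\nu\le\lu_\nu\ \text{ on }\p\Omega_0,\qquad
\lu_\nu\le u_\nu\le\bar u_\nu\ \text{ on }\p\Omega_1 .
\end{equation}

\medskip
\noindent\textit{$C^1$-estimates.} On $\p\M$ the gradient $\bn u=u_\nu\nu$ is bounded by \eqref{normal}. Given $x\in\M$ and a unit vector $\xi$ at $x$, take $X=X_{x,\xi,0}$. By \eqref{LX} we may apply \eqref{comp} to $W=Xu$. At $x$ this gives $\langle\bn u,\xi\rangle\le C$. Hence $|\bn u|\le C$ on $\bar\M$.

\medskip
\noindent\textit{$C^2$-estimates on the boundary.} Fix $x\in\p\M$. Let $B$ be the matrix of $A[u](x)$ in an orthonormal frame consisting of principal directions of $\p\M$ followed by $\nu$. By \eqref{level}, its tangential block is
\[
B'=u_\nu\II+KuI_{n-1},
\]
which is bounded.

Next let $\tau$ be one of the principal directions, with principal curvature $\kappa$. Take $X=X_{x,\tau,S}$ with
\[
Se=\kappa\big(\langle e,\nu\rangle\tau-\langle e,\tau\rangle\nu\big).
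\]
The function $\langle X,\nu\rangle$ on $\p\M$ vanishes at $x$. Its derivative at $x$ along a tangent vector $e$ is $\langle Se,\nu\rangle+\II(e,\tau)=0$. Since $\p\M$ is smooth and compact, it follows that
\[
|Xu|=|u_\nu\langle X,\nu\rangle|\le C_1q_x\quad\text{on all of }\p\M .
\]
As $|\fL q_x|\le C\T$, we may apply \eqref{comp} to $W=\pm Xu-C_1q_x$ with $a=0$. This gives
\[
|Xu|\le C_1q_x+C(u-\lu)\quad\text{on }\bar\M .
\]
Both sides vanish at $x$, so $|(Xu)_\nu(x)|\le C$ by \eqref{normal}. At $x$ we have $(Xu)_\nu=\bn^2u(\tau,\nu)+\langle\bn u,S\nu\rangle$, and the last term vanishes because $S\nu=\kappa\tau$. Thus $|B_{in}|\le C$ for $i<n$.

Now \eqref{expand} and the equation $\s_k(B)=(sf)^k$ give $|B_{nn}\s_{k-1}(B')|\le C$. To bound $B_{nn}$ it suffices to show that $\s_{k-1}(B')\ge c>0$.
\begin{itemize}
\item Suppose that $x\in\p\Omega_0$ or $K=0$. Then $Ku(x)=0$, so $\s_{k-1}(B')=u_\nu^{k-1}\s_{k-1}(\II)$. This is at least $c$ by \eqref{normal}, Proposition \ref{prop-sub} and strict $(k-1)$-convexity.
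\item Suppose that $x\in\p\Omega_1$ and $K=-1$. Then $B'=u_\nu\II+I_{n-1}$ with $u_\nu\ge0$. Since $\s_j(u_\nu\II)\ge0$ for $j\le k-1$, expanding gives $\s_{k-1}(B')\ge\s_{k-1}(I_{n-1})\ge1$.
\end{itemize}
Hence $|\bn^2u|\le C$ on $\p\M$.

\medskip
\noindent\textit{Global $C^2$-estimates.} Given $x\in\M$ and a unit vector $\xi$ at $x$, take $X=X_{x,\xi,0}$ again. The function
\[
W=XXu=\bn^2u(X,X)+\langle\bn u,\bn_XX\rangle
\]
is bounded on $\p\M$ and equals $\bn^2u(\xi,\xi)$ at $x$. By \eqref{LX} and \eqref{comp}, $\bn^2u(\xi,\xi)\le C$. So the eigenvalues of $A[u]$ are bounded above. Their sum is positive, so they are also bounded below.
\end{proof}

To pass to higher derivatives we use the global Evans--Krylov estimate \cite[Theorem 17.26]{GT}. Suppose that $u\in C^4(\bar U)$ solves $G(x,u,Du,D^2u)=0$ in a smooth bounded domain $U\subset\R^n$, with smooth boundary values, and that $G$ is $C^2$, concave in $D^2u$, and uniformly elliptic along $u$. Then $\|u\|_{C^{2,\beta}(\bar U)}\le C$. Here $\beta\in(0,1)$ and $C$ depend only on $U$, the boundary values, the ellipticity constants, $\|u\|_{C^2}$, and bounds for the first two derivatives of $G$ along $u$. We apply this in a global chart of $\R^n$ or $\mH^n$.

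\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\alpha\in(0,1)$. Let $J$ be the set of $s\in(0,1]$ for which \eqref{appr} has a strictly admissible solution $u^s\in C^{4,\alpha}(\bar\M)$. Then $1\in J$, with $u^1=\lu$. By the maximum principle and Schauder theory, the linearization $\fL$ is an isomorphism from $\{v\in C^{4,\alpha}(\bar\M):v|_{\p\M}=0\}$ onto $C^{2,\alpha}(\bar\M)$. So $J$ is open in $(0,1]$ by the implicit function theorem.

Since $1\in J$, to show that $J$ is closed in $(0,1]$ we need only consider $s_j\in J$ with $s_j\to s\in(0,1)$. For large $j$, Theorem \ref{thm-est} with $s_0=(1+s)/2$ bounds $u^{s_j}$ in $C^2$. As $s_jf$ is bounded away from zero, the eigenvalues of $A[u^{s_j}]$ stay in a compact subset of $\Sigma_k$, and the equations are uniformly elliptic. The Evans--Krylov and Schauder estimates then bound $u^{s_j}$ in $C^{4,\alpha}(\bar\M)$. A subsequential limit shows that $s\in J$. Hence $J=(0,1]$.

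Now use Theorem \ref{thm-est} with $s_0=1/2$. Along a sequence $s\to0$, the functions $u^s$ converge in $C^1(\bar\M)$ to a function $u$ with the required boundary values and $\|u\|_{C^{1,1}(\bar\M)}\le C(\M,k)$.

It remains to check the equation, which is the usual stability argument. Let $x\in\M$, let $P$ be a $C^2$ function with $P(x)=u(x)$, and let $\e>0$. We compare tensors in an orthonormal frame near $x$. If $u\le P+o(q_x)$ near $x$, then $u^s-P-\e q_x$ has local maxima at points $x_s\to x$. So $A[u^s](x_s)\le A[P](x)+3\e I_n$ for small $s$, and letting $\e\to0$ gives $A[P](x)\in\bar\Sigma_k$. If instead $u\ge P+o(q_x)$, we find in the same way points $x_s$ with $A[u^s](x_s)\ge A[P](x)-3\e I_n$. Then $A[P](x)\notin\Sigma_k$. Otherwise, for a small fixed $\e$, we would have $sf(x_s)\ge F(A[P](x)-3\e I_n)>0$ as $s\to0$.

Thus $u$ is an admissible viscosity solution. At almost every $x$ it has a second order Taylor polynomial $P$, to which both cases apply. At such points $A[u]\in\p\Sigma_k$, so $\s_k(A[u])=0$.
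\end{proof}

\section{Construction of barriers}\label{sec-bar}

We begin with a standard way of convexifying a function (cf.\ \cite{CNS85}).

\begin{lemma}\label{lem-power}
Let $p$ be smooth and nonnegative on a compact set $E$. Suppose that at each point of $E$ we have $\bn p\ne0$, and that the level set of $p$ is strictly $(k-1)$-convex there with respect to the normal $\bn p/|\bn p|$. Then $\bn^2(p^m)\in\Sigma_k$ on $E\cap\{p>0\}$ for all large $m$.
\end{lemma}

\begin{proof}
We have $\bn^2(p^m)=mp^{m-1}B$, where $B=\bn^2p+\frac{m-1}{p}\,dp\otimes dp$. Take an orthonormal frame ending with $\bn p/|\bn p|$. By \eqref{expand} and \eqref{level},
\[
\s_j(B)=\s_j(\bn^2p)+\frac{m-1}{p}\,|\bn p|^{j+1}\s_{j-1}(\II),\qquad 1\le j\le k .
\]
On $E$, the functions $\s_j(\bn^2p)$ and $p$ are bounded, while $|\bn p|^{j+1}\s_{j-1}(\II)$ has a positive lower bound. So these $k$ numbers are positive for large $m$.
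\end{proof}

\subsection{Construction of the subsolution}

\begin{proof}[Proof of Proposition \ref{prop-sub}]
Let $d=\dist(\cdot,\p\Omega_0)$ on $\bar\M$. Choose $\delta>0$ so small that the collar $E=\{d\le\delta\}$ does not meet $\p\Omega_1$, that $d$ is smooth on $E$, and that the level sets of $d$ in $E$ are strictly $(k-1)$-convex with respect to $-\bn d$. For an integer $m\ge6$ put
\[
\chi=\big(\max\{1-d/\delta,\,0\}\big)^m\in C^5(\bar\M).
\]
Then $0\le\chi\le1$, with $\chi=1$ on $\p\Omega_0$ and $\chi=0$ near $\p\Omega_1$. For large $m$, Lemma \ref{lem-power} with $p=1-d/\delta$ gives $\bn^2\chi\in\Sigma_k$ on $\{d<\delta\}$. On $\{d\ge\delta\}$ both $\chi$ and $\bn^2\chi$ vanish.

In $\mH^n$, set
\[
\lu=\chi-1 .
\]
Then $A[\lu]=\bn^2\chi+(1-\chi)g$ lies in $\Sigma_k$ on $\{d<\delta\}$ and equals $g$ elsewhere. Also $\lu=0$ on $\p\Omega_0$ and $\lu=-1$ near $\p\Omega_1$, as required.

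In $\R^n$, write $\Omega_1=\{r<\rho(z)\}$ and let $p=r/\rho(z)$. The level sets of $p$ are dilates of $\p\Omega_1$, so they are strictly $(k-1)$-convex. By Lemma \ref{lem-power} we may take $m$ so large that also $\bn^2(p^m)\in\Sigma_k$ on $\bar\M$. Choose $\eta\in C^\infty(\bar\M)$ with $\eta=0$ on $\p\Omega_0$ and $\eta=1$ on $\{d\ge\delta/2\}$, and set
\[
\lu=\chi-\tfrac12+\e\,\eta\,(p^m-1).
\]
On the compact set $\{d\le\delta/2\}$ we have $\bn^2\chi\in\Sigma_k$, so $\bn^2\lu\in\Sigma_k$ there if $\e>0$ is small. On $\{d>\delta/2\}$,
\[
\bn^2\lu=\bn^2\chi+\e\bn^2(p^m)\in\bar\Sigma_k+\Sigma_k\subset\Sigma_k .
\]
Finally, $\lu=\frac12$ on $\p\Omega_0$, while on $\p\Omega_1$ we have $\lu=-\frac12$ and $\lu_\nu=\e m|\bn p|>0$.
\end{proof}

\subsection{Construction of the upper barrier}

\begin{proof}[Proof of Proposition \ref{prop-sup}]
Since $K\le0$, the linear problem
\[
\Delta v+nKv=0\ \text{ in }\M,\qquad v=0\ \text{ on }\p\Omega_0,\qquad v=1\ \text{ on }\p\Omega_1
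\]
has a solution $v\in C^\infty(\bar\M)$, and $v\ge0$. Every component of $\M$ has boundary points on $\p\Omega_1$, because $\Omega_0$ is connected. So $v>0$ in $\M$ by the strong maximum principle, and $v_\nu<0$ on $\p\Omega_0$ by Hopf's lemma. As $K(K+1)=0$, the function $\bar u=\frac{K+1}2-v$ has the required properties.
\end{proof}

\begin{thebibliography}{GMYZ26}

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[CNS85]{CNS85} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem[CX26]{CX26} X. Cao and L. Xiao, \emph{Regularized distance in space forms and its application}, arXiv:2608.13704.

\bibitem[GMYZ26]{GMYZ26} Z. Gao, X.-N. Ma, B. Yu and D. Zhang, \emph{$C^{1,1}$ regularity global estimates for homogeneous complex Hessian equations on punctured domains}, arXiv:2609.14692.

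\bibitem[GT83]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[Guan94]{Guan94} B. Guan, \emph{The Dirichlet problem for a class of fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{19} (1994), 399--416.

\bibitem[Guan99]{Guan99} B. Guan, \emph{The Dirichlet problem for Hessian equations on Riemannian manifolds}, Calc. Var. Partial Differential Equations \textbf{8} (1999), 45--69.

\bibitem[Guan14]{Guan14} B. Guan, \emph{Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. \textbf{163} (2014), 1491--1524.

\bibitem[GS93]{GS93} B. Guan and J. Spruck, \emph{Boundary-value problems on $S^n$ for surfaces of constant Gauss curvature}, Ann. of Math. \textbf{138} (1993), 601--624.

\bibitem[Guan02]{Guan02} P. Guan, \emph{The extremal function associated to intrinsic norms}, Ann. of Math. \textbf{156} (2002), 197--211.

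\bibitem[MZ22]{MZ22} X.-N. Ma and D. Zhang, \emph{The exterior Dirichlet problem for the homogeneous $k$-Hessian equation}, arXiv:2207.13504.

\bibitem[Xiao22]{Xiao22} L. Xiao, \emph{Generalized Minkowski inequality via degenerate Hessian equations on exterior domains}, arXiv:2207.05673.

\end{thebibliography}

\end{document}
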